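\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\avg}{\mathop{\mathrm{avg}}}

\title{\bf On the Minimum Number of Monochromatic Solutions to $ax+by=cz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find, up to $\mathcal{O}(n)$, the minimum number of monochromatic solutions to $ax+by=cz$ in a 2-coloring of $[1,n]$, whenever $a,b,c$ are pairwise coprime positive integers and $c$ is sufficiently large in terms of $a$ and $b$. A coloring with four blocks attains it. For $x+y=cz$, a family studied by De Loera, Ventura, Wang and Wesley (2024), the minimum is $\frac{16n^2}{c(c^3+8c^2+4c+8)}+\mathcal{O}(n)$. The proof builds on the counting of pairs and reflected pairs that Thanatipanonda and Wong used for $x+ay=z$.
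\end{abstract}

\section{Introduction}

\noindent In 1933, Rado \cite{rado} characterized the regular linear equations, those with a monochromatic solution in every finite coloring of the positive integers. He also showed that two colors always force a monochromatic solution to $ax+by=cz$, whether or not the equation is regular. One can then ask how few such solutions a 2-coloring of $[1,n]$ can have. For $x+y=z$ this is a question of Graham \cite{grr}. Robertson and Zeilberger \cite{rz}, Schoen \cite{schoen} and Datskovsky \cite{dat} found the answer $\frac{n^2}{11}+\mathcal{O}(n)$, where solutions are counted as ordered triples, as they are throughout this paper. Parrilo, Robertson and Saracino \cite{prs} gave bounds for $x+y=2z$. Thanatipanonda and Wong \cite{tw} settled $x+ay=z$. Following Goodman \cite{goodman} and Datskovsky, they counted pairs in place of triples, matched points with their reflections, and were left with an optimization in a few variables.
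\vspace{0.3cm}

\noindent All of these equations are regular, and much less is known about the others. Costello and Elvin \cite{ce} showed that for every equation in three variables some coloring does better than a random one. They proved a lower bound of order $n^2$ for $ax+ay=cz$, and Dong, Mani, Pham and Tidor \cite{dmpt} proved one for all $ax+by=cz$. The closest work to ours is by De Loera, Ventura, Wang and Wesley \cite{dvww}. For $x+y=cz$ they obtained the upper bounds $\frac{n^2}{4c^2}+\mathcal{O}(n)$ for $c=3,5$ and $\frac{8(2c-1)n^2}{c^4(c+4)}+\mathcal{O}(n)$ for $c=4$ and $c\geq 6$. They also gave a lower bound for $c=3$, and they left the minimum open for every $c\geq3$. As far as we know, the leading constant has not been determined for any non-regular equation $ax+by=cz$. We determine it for all coprime $a,b$ and all large $c$ coprime to $ab$ (Theorem \ref{main}). One step uses compactness, so we do not get a numerical threshold for $c$.

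\section{Counting Monochromatic Triples by Pairs}

Let $a\leq b$ and $c$ be pairwise coprime. Put $\sigma=a+b$ and $N=abc$, and assume $c>\sigma$. We write $|\cdot|$ for Lebesgue measure and call the colors red ($R$) and blue ($B$). The constant in $\mathcal{O}(n)$ may depend on $a,b,c$. All other implied constants depend only on $a$ and $b$.

\begin{definition}
For $X\subseteq[0,a]$, $Y\subseteq[0,b]$ and $E\subseteq[0,\sigma]$, let $A(X,Y,E)$ be the area of the set of $(x,y)\in[0,a]\times[0,b]$ such that
\[ x\in X,\ y\in Y,\ x+y\notin E \qquad\text{or}\qquad x\notin X,\ y\notin Y,\ x+y\in E. \]
A \emph{system} is a family of measurable sets $R_u\subseteq[0,1]$, $u\in\mathbb{Z}_N$. For a system, put
\begin{gather*}
E_w=[0,\sigma]\setminus cR_w,\qquad
T=\{(u,v,w)\in\mathbb{Z}_N^3 \mid au+bv=cw\},\\
\Lambda=\avg_{(u,v,w)\in T}A(aR_u,bR_v,E_w).
\end{gather*}
\end{definition}

\noindent The set $R_u$ is the red part of the residue class $u$, and $E_w$ is the set of sums whose $z$ is blue. Exchanging the colors does not change $\Lambda$. We have $|T|=N^2$, and each coordinate of $T$ is uniformly distributed on $\mathbb{Z}_N$. When a triple of $T$ is given, $X,Y,E$ stand for $aR_u,bR_v,E_w$, and $A$ stands for $A(X,Y,E)$.

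\begin{lemma}\label{discrete}
Given a 2-coloring of $[1,n]$, color the larger integers blue, and for $1\leq u\leq N$ let
$R_u=\{t\in[0,1]\mid N\lfloor tn/N\rfloor+u \text{ is red}\}$.
Then the number of monochromatic solutions to $ax+by=cz$ in $[1,n]$ is $\Lambda n^2/N+\mathcal{O}(n)$.
\end{lemma}

\begin{proof}
Let $f$ be $1$ on red and $-1$ on blue, and let $f_u$ be the corresponding function for $R_u$. The indicator of a monochromatic triple is
\[ \tfrac14\bigl(1+f(x)f(y)+f(x)f(z)+f(y)f(z)\bigr), \]
so we may compare the sum and the integral term by term.

A pair $(x,z)$ with residues $(u,w)$ lies in a solution exactly when $au\equiv cw\pmod b$ and $0<cz-ax\leq bn$. It corresponds to a square of side $N/n$ on which $f_uf_w=f(x)f(z)$, and only $\mathcal{O}(n)$ such squares meet the boundary of the region. The substitution $(x,z)\mapsto(ax,cz-ax)$ has Jacobian $ac$. Hence the sum of $f(x)f(z)$ over all solutions is
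\[ \frac{n^2}{N^2}\cdot\frac1{ac}\sum_{(u,w)}\int_0^a\!\!\int_0^b f_u\Bigl(\frac xa\Bigr)f_w\Bigl(\frac{x+y}c\Bigr)\,dy\,dx+\mathcal{O}(n). \]
Each admissible $(u,w)$ lies in $b$ triples of $T$, so the main term is $n^2/N$ times the average of the integral over $T$. The pairs $(y,z)$ and $(x,y)$ are treated in the same way, with Jacobians $bc$ and $ab$ and multiplicities $a$ and $c$. Taking $f=1$ gives the constant term.
\end{proof}

\noindent Next we fix a sum $s$ and match each $x$ with its reflection $s-x$.

\begin{lemma}\label{reflect}
Let $I_s=\{x\in[0,a]\mid s-x\in[0,b]\}$ and
$W(s)=|I_s|-|X\cap I_s|-|Y\cap(s-I_s)|$. Then
\[ A(X,Y,E)=|X||Y|+\int_E W(s)\,ds. \]
\end{lemma}

\begin{proof}
Among the pairs $(x,s-x)$ with $x\in I_s$, let the red-red ones have measure $RR(s)$ and the blue-blue ones have measure $BB(s)$. By inclusion-exclusion, $BB-RR=W$. Also $\int_0^\sigma RR=|X||Y|$ and $A=\int_{[0,\sigma]\setminus E}RR+\int_E BB$.
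\end{proof}

\noindent Part (i) of the next lemma is a continuous form of Pollard's inequality \cite{pollard}.

\begin{lemma}\label{pollard}
Let $\lambda\geq0$.
\begin{enumerate}
\item[(i)] If $\lambda\leq\min(|X|,|Y|)$, then $A\geq\lambda(|X|+|Y|-|E|-\lambda)$.
\item[(ii)] If $\lambda\leq\min(a-|X|,b-|Y|)$, then $A\geq\lambda(|E|-|X|-|Y|-\lambda)$.
\item[(iii)] If $D\subseteq[0,a]\setminus X$ and $D'\subseteq[0,b]\setminus Y$ both have measure $\lambda$, then
\[ A\geq\int_D|E\cap[x,x+b]|\,dx+\int_{D'}|E\cap[y,y+a]|\,dy-\lambda|E|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha,\alpha'$ with $|X\cap[0,\alpha]|=|Y\cap[\alpha',b]|=\lambda$. The pairs in $X\times Y$ with $x\leq\alpha$ or $y\geq\alpha'$ have area $\lambda(|X|+|Y|-\lambda)$. Those with a given sum $s$ all have $x\leq\alpha$ if $s\leq\alpha+\alpha'$, and all have $y\geq\alpha'$ otherwise. So those with sum in $E$ have area at most $\lambda|E|$, which proves (i). Exchanging the colors gives (ii).

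For (iii), add $D$ to $X$ and $D'$ to $Y$. By Lemma \ref{reflect}, this changes $A$ by $\lambda(|X|+|Y|+\lambda)$ minus the two integrals. By (i), the new value is at least $\lambda(|X|+|Y|+\lambda-|E|)$.
\end{proof}

\section{Colorings with Few Monochromatic Triples}

In this section $a$ and $b$ are fixed, $c$ tends to infinity along a sequence, and one system is given for each $c$. ``Almost all'' means all but a proportion $o(1)$.

\begin{proposition}\label{sparse}
Suppose $\Lambda=\mathcal{O}(c^{-3})$. After passing to a subsequence and possibly exchanging the colors, $\avg_u|R_u|=o(1)$.
\end{proposition}

\begin{proof}
Let $H$ be the group of the $c$ multiples of $ab$ in $\mathbb{Z}_N$.
\vspace{0.2cm}

\noindent\textbf{Step 1: the blue sums form an interval.} Put $e=\avg_{w\in H}1_{E_w}$. The triples $(0,0,w)$ with $w\in H$ make up a proportion $1/(a^2b^2c)$ of $T$, so the average of $A$ over them tends to $0$. Pass to a subsequence on which $1_{R_0}\to\rho$ and $e\to e_\infty$ in the weak-$*$ sense. The integrals of $e$ over intervals then converge uniformly, so the formula of Lemma \ref{reflect} passes to the limit. This gives
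\[ \int_0^a\!\!\int_0^b \Bigl[\rho(\tfrac xa)\rho(\tfrac yb)\bigl(1-e_\infty(x+y)\bigr)+\bigl(1-\rho(\tfrac xa)\bigr)\bigl(1-\rho(\tfrac yb)\bigr)e_\infty(x+y)\Bigr]dy\,dx=0. \]

Let $U$ and $U'$ be the sets of density points of $\{\rho>0\}$ and $\{\rho<1\}$. Their union has full measure in $[0,1]$. The convolution of $\rho(\cdot/a)$ and $\rho(\cdot/b)$ is continuous, and it is positive on an open set $O\supseteq aU+bU$. We have $e_\infty=1$ almost everywhere on $O$. Likewise $e_\infty=0$ almost everywhere on an open set $O'\supseteq aU'+bU'$. Thus $O\cap O'=\emptyset$.

The open set $O/\sigma$ contains $U$ and misses $U'$. So $\rho>0$ almost everywhere on it, and $U=O/\sigma$. Hence $U$ is open and is preserved by $(t,t')\mapsto(at+bt')/\sigma$, which makes it dense in its convex hull. The same holds for $U'$. Being disjoint and open, neither set meets the convex hull of the other. Therefore $e_\infty$ is the indicator of an initial or a final segment of $[0,\sigma]$. After exchanging the colors if necessary, $e_\infty=1_{[0,\tau]}$ with $0\leq\tau<\sigma$. Now
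\[ \avg_{w\in H}|E_w\triangle[0,\tau]|=\int_0^\tau(1-e)+\int_\tau^\sigma e\to0, \]
so $|E_w\triangle[0,\tau]|=o(1)$ for almost all $w\in H$.
\vspace{0.2cm}

\noindent\textbf{Step 2: $\tau=0$.} Suppose $\tau>0$ and let $\lambda=\tau/(2c)$. The set $T\cap H^3$ is a proportion $1/(ab)^2$ of $T$, and its coordinates are uniform on $H$. For almost all of its triples we can choose $D\subseteq\frac acE_u$ and $D'\subseteq\frac bcE_v$ of measure $\lambda$. These sets miss $X$ and $Y$, respectively, and lie within $o(1)$ of $0$. Lemma \ref{pollard}(iii) gives
\[ A\geq\frac{\tau}{2c}\bigl(\min(\tau,a)+\min(\tau,b)-\tau-o(1)\bigr). \]
Since $0<\tau<\sigma$, the bracket has a positive limit. This contradicts $\Lambda=\mathcal{O}(c^{-3})$.
\vspace{0.2cm}

\noindent\textbf{Step 3: the other residue classes.} Almost all triples of $T$ have $A=o(1/c)$. For such a triple, Lemma \ref{pollard} with $\lambda=1/c$ gives two rules.
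\begin{enumerate}
\item[(1)] If $|E_u|$ and $|E_w|$ are $o(1)$, then so is $|R_v|$. Indeed, $|X|\geq(\sigma-|E_u|)/c\geq1/c$, so either $|Y|<1/c$ or part (i) applies. The same holds with $u$ and $v$ interchanged.
\item[(2)] If $|R_u|$ and $|R_v|$ are $o(1)$, then so is $|E_w|$, by part (ii).
\end{enumerate}
We apply these rules on subgroups of $T$ of bounded index, using the Chinese remainder theorem to find the distribution of the coordinates.

On the triples with $u,w\in H$, the class $v$ is uniform on the multiples of $a$. By Step 2 and rule (1), $|R_v|=o(1)$ for almost all multiples $v$ of $a$. By symmetry this holds for almost all multiples of $b$. On the triples with $a\mid u$ and $b\mid v$, the class $w$ is uniform on $\mathbb{Z}_N$. By rule (2), $|E_w|=o(1)$ for almost all $w$. Finally, rule (1) on all of $T$ gives $|R_v|=o(1)$ for almost all $v$.
\end{proof}

\begin{definition}
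Let $0<\eta\leq\frac14$. A system is \emph{$\eta$-clean} if for every $u$,
\[ R_u\subseteq[0,\eta]\cup[1-\eta,1]\qquad\text{and}\qquad E_u\subseteq[0,\eta]\cup[\sigma-\eta,\sigma]. \]
\end{definition}

\begin{lemma}\label{clean}
Fix $\eta$ and suppose $\avg_u|R_u|=o(1)$. For large $c$, the system can be made $\eta$-clean without increasing $\Lambda$.
\end{lemma}

\begin{proof}
First color $[\eta/c,(\sigma-\eta)/c]$ red in every class. Let $D_u$ be the set added to $R_u$, and let $d=\avg_u|D_u|$. Given $w$, the class $u$ is uniform on a residue class modulo $b$, and $v$ is uniform on one modulo $a$. So the conditional means of $|X|$ and $|Y|$ are $o(1)$, both before and after the change.

For $s\in cD_w$ we had $BB(s)\geq\eta-|X|-|Y|$. Hence we destroy blue triples of average area at least $cd(\eta-o(1))$. The new red triples with a recolored $z$ have average area $o(cd)$, because $RR(s)\leq|X|$. Those with a recolored $x$ or $y$ have average area at most $2abd$. So $\Lambda$ does not increase.

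Now color $(\eta,1-\eta)$ blue in every class. Since $\sigma/c<\eta$, no $E_w$ changes. A pair that contains a recolored point has its sum in $(\eta,\sigma-\eta)$, so its $z$ is red. No monochromatic triple is created.
\end{proof}

\section{The Minimum Number of Monochromatic Triples for $ax+by=cz$}

We can now state our result. Put
\[ P=\sigma(a^2+b^2)c+ab(a-b)^2,\qquad Q=c^2+4\sigma c+4ab. \]

\begin{theorem}\label{main}
For all coprime positive integers $a,b$ there is a number $c_0$ with the following property. If $c\geq c_0$ is coprime to $ab$, then the least number of monochromatic solutions to $ax+by=cz$ in a 2-coloring of $[1,n]$ is
\[ \frac{(a+b)^2P}{abc\,(c^2Q+2P)}\,n^2+\mathcal{O}(n). \]
\end{theorem}

\noindent The best coloring is red on $[1,pn]$, apart from one blue gap of length $\ell n$, and blue afterwards. Its count will turn out to be given by
\[ F(p,\ell)=(a^2+b^2)(p-\ell)\ell-ab\ell^2+\tfrac14\bigl(\sigma(p-2\ell)-c\ell\bigr)^2+\tfrac12(\sigma-cp)^2. \]
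Completing the square, we get
\[ F(p,\ell)=\frac Q4\Bigl(\ell-\frac{\sigma c+4ab}{Q}\,p\Bigr)^2+\frac PQp^2+\frac12(\sigma-cp)^2. \]

\begin{definition}
From now on $(p,\ell)$ denotes the minimizer of $F$, and $F_{min}$ the minimum:
\[ p=\frac{\sigma cQ}{c^2Q+2P},\qquad \ell=\frac{\sigma c+4ab}{Q}\,p,\qquad F_{min}=\frac{\sigma^2P}{c^2Q+2P}. \]
We also put $\delta=\sigma-cp$ and
\[ \mu=\frac{\sigma(p-2\ell)-c\ell}2=\frac{(a^2+b^2)c-2ab\sigma}{Q}\,p. \]
\end{definition}

\noindent As $c\to\infty$, both $F_{min}$ and $\delta>0$ are $\mathcal{O}(c^{-3})$, while
\begin{equation}\label{sizes}
p\sim\frac\sigma c,\qquad c\ell=\frac{\sigma^2}c+\mathcal{O}(c^{-2}),\qquad \mu\sim\frac{\sigma(a^2+b^2)}{c^2}.
\end{equation}
Writing $t_+=\max(t,0)$, we will use the area of a trapezoid in the form
\begin{equation}\label{trap}
\int_{\mathbb R}\bigl(\min(t,x)+\min(t,y)-t\bigr)_+\,dt=xy\qquad(x,y\geq0).
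\end{equation}

\noindent In a clean system each residue class has its own version of these parameters.

\begin{definition}
Let $S=\sigma^2/c$. For an $\eta$-clean system with $S<\eta$, put
\begin{gather*}
\beta_u=|E_u\cap[0,\eta]|,\qquad \beta'_u=|E_u\cap(S,\eta]|,\qquad \delta_u=|E_u\cap[\sigma-\eta,\sigma]|,\\
\ell_u=\frac{\beta_u}c,\qquad p_u=\frac{\sigma-\delta_u}c,\qquad \xi_u=\beta_u-c\ell,\qquad \zeta_u=\delta_u-\delta.
\end{gather*}
\end{definition}

\noindent Note that $|R_u\cap[0,\sigma/c]|=p_u-\ell_u$.

\begin{lemma}\label{triple}
Let the system be $\eta$-clean and let $c$ be large in terms of $a,b,\eta$. For $(u,v,w)\in T$, $m\in[\mu/2,1/c]$ and $\theta\in[0,1/c]$, we have
\[ A\geq G+\frac\mu2\beta'_w-\frac b{3c^2}(a\beta'_u+b\beta'_v)-\mathcal{O}(c^{-2})\,\xi_v^2, \]
where
\begin{align*}
G={}&a^2(p_u-\ell_u)\ell_u+b^2(p_v-\ell_v)\ell_v-ab\ell_u\ell_v\\
&+m\bigl(a(p_u-2\ell_u)+b(p_v-2\ell_v)-\beta_w\bigr)-m^2+\theta\delta_w-\tfrac12\theta^2.
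\end{align*}
\end{lemma}

\begin{proof}
Put
\[ x_0=a(p_u-\ell_u),\qquad x_1=|X\cap[0,a\eta]|,\qquad x_2=|X|-x_1, \]
and define $y_0,y_1,y_2$ in the same way from $b$, $v$ and $Y$. Then $x_1\geq x_0$ and $y_1\geq y_0$. Let $x'=x_0-b\ell_v$ and $y'=y_0-a\ell_u$. Both are at least $(\sigma-\frac12-\frac b4)/c\geq1/c$. We bound the integral in Lemma \ref{reflect} at each end of $[0,\sigma]$.
\vspace{0.2cm}

\noindent\textbf{Sums near $\sigma$.} For $0\leq t\leq\eta$ we have $W(\sigma-t)\geq t-\min(t,x_2)-\min(t,y_2)$. By \eqref{trap}, shifted by $\theta$,
\[ \int_{\sigma-\eta}^\sigma(\theta-W)_+\leq(x_2+\theta)(y_2+\theta)-\tfrac12\theta^2. \]
So the integral of $W$ over $E\cap[\sigma-\eta,\sigma]$ is at least $\theta\delta_w-\frac12\theta^2-\theta(x_2+y_2)-x_2y_2$. Since $\theta\leq\min(x_1,y_1)$, we obtain
\begin{equation}\label{high}
A\geq x_1y_1+\int_{E\cap[0,\eta]}W+\theta\delta_w-\tfrac12\theta^2.
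\end{equation}

\noindent\textbf{Sums near $0$.} Let $h(s)=-m$ for $s\leq S$ and $h(s)=-m+\mu/2$ for $s>S$. Then $h\leq0$, and
\begin{equation}\label{low}
\int_{E\cap[0,\eta]}W\geq-m\beta_w+\frac\mu2\beta'_w-\int_0^\eta(h-W)_+.
\end{equation}
On $[0,\eta]$ we have $W(s)=s-|X\cap[0,s]|-|Y\cap[0,s]|$. We compare $W$ with
\[ V_{x,y}(s)=s-\min(x,s-a\ell_u)-\min(y,s-b\ell_v) \]
on three ranges, recalling that $X$ misses $\frac acE_u$, that $Y$ misses $\frac bcE_v$, and that $a\leq b$.

\begin{description}
\item[Range 1: $b\eta/c\leq s\leq\eta$.] Here $X$ and $Y$ miss subsets of $[0,s]$ of measures $a\ell_u$ and $b\ell_v$. So $W\geq V_{x_1,y_1}$.

\item[Range 2: $bS/c\leq s\leq b\eta/c$.] Here they miss subsets of measures $a(\beta_u-\beta'_u)/c$ and $b(\beta_v-\beta'_v)/c$. So $W\geq V_{x_1,y_1}-(a\beta'_u+b\beta'_v)/c$. This range has length at most $b/(4c)$.

\item[Range 3: $0\leq s\leq bS/c$.] By \eqref{sizes},
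\[ -W(s)\leq|Y\cap[0,bS/c]|=\frac bc(S-\beta_v+\beta'_v)\leq\frac\mu4+\frac bc\bigl(|\xi_v|+\beta'_v\bigr). \]
Here $h\leq-\mu/2$. Since $(t-\mu/4)_+\leq t^2/\mu$ for all $t$,
\[ (h-W)_+\leq\frac{b\beta'_v}c+\frac{b^2\xi_v^2}{c^2\mu}. \]
This range has length $b\sigma^2/c^2=\mathcal{O}(\mu)$.
\end{description}
Adding the three contributions, for large $c$ we get
\begin{equation}\label{error}
\int_0^\eta(h-W)_+\leq\int_0^\infty(h-V_{x_1,y_1})_++\frac b{3c^2}(a\beta'_u+b\beta'_v)+\mathcal{O}(c^{-2})\,\xi_v^2.
\end{equation}

\noindent\textbf{Removing the extra red points.} The Lipschitz function
\[ \Phi(x,y)=xy-\int_0^\infty(h-V_{x,y})_+\qquad(0\leq x\leq a,\ 0\leq y\leq b) \]
is nondecreasing in each variable. Indeed, increasing $x$ lowers $V_{x,y}(s)$ at rate at most $1$, and only where $s\geq x$. The integrand vanishes for $s\geq x+y$, because $h\leq0$ and $V_{x,y}(s)\geq s-x-y$. So the integral grows at rate at most $y$. The argument for $y$ is the same.

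Hence $\Phi(x_1,y_1)\geq\Phi(x_0,y_0)$. As $x_0+y_0\leq S$, we may replace $h$ by $-m$ in $\Phi(x_0,y_0)$. Substituting $t=s-a\ell_u-b\ell_v-m$ and using \eqref{trap}, we find
\[ \Phi(x_0,y_0)=x_0y_0-(x'-m)(y'-m). \]
Expanding shows that $\Phi(x_0,y_0)-m\beta_w+\theta\delta_w-\frac12\theta^2=G$. Together with \eqref{high}, \eqref{low} and \eqref{error}, this proves the lemma.
\end{proof}

\noindent We now let $m$ and $\theta$ depend on the class of $z$. This will show that nothing is gained by coloring different residue classes differently.

\begin{proposition}\label{lower}
There is an $\eta=\eta(a,b)$ such that, for all large $c$, every $\eta$-clean system has $\Lambda\geq F_{min}$.
\end{proposition}

\begin{proof}
Let $K\geq4$ be a constant to be chosen, let $\eta=1/K$, and let $c\geq K$ be large. Apply Lemma \ref{triple} with
\[ m=\mu-\frac{K\xi_w}{c^2},\qquad \theta=\delta+\frac{K\zeta_w}{c^2}. \]
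We have $|\xi_w|\leq\eta$ and $-\delta\leq\zeta_w\leq\eta$, and $\mu\geq2/c^2$ by \eqref{sizes}. So these values are allowed.

Average over $T$. Each coordinate is uniform, so the terms with $\beta'$ contribute
\[ \Bigl(\frac\mu2-\frac{b\sigma}{3c^2}\Bigr)\avg_u\beta'_u, \]
which is nonnegative by \eqref{sizes}.

Since $\ell_u=\ell+\xi_u/c$ and $p_u=p-\zeta_u/c$, the quantity $G$ is a quadratic polynomial in the $\xi$'s and $\zeta$'s of the three classes. Its constant term is $F_{min}$. The partial derivatives of $G$ in $m$ and $\theta$ vanish at the base point, by the definitions of $\mu$ and $\delta$. Therefore the linear part of $G$ has average
\[ \frac1c\,\frac{\partial F}{\partial\ell}(p,\ell)\avg_u\xi_u-\frac1c\,\frac{\partial F}{\partial p}(p,\ell)\avg_u\zeta_u=0. \]
In the quadratic part, the terms $-m\beta_w+\theta\delta_w$ give $Kc^{-2}(\xi_w^2+\zeta_w^2)$. All other coefficients are $\mathcal{O}(c^{-2}+Kc^{-3}+K^2c^{-4})=\mathcal{O}(c^{-2})$. It follows that
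\[ \Lambda\geq F_{min}+\frac{K-C}{c^2}\avg_u(\xi_u^2+\zeta_u^2), \]
where $C$ depends only on $a$ and $b$. Take $K=\max(4,C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bound. Let $J=[\sigma\ell+\mu,\ \sigma(p-\ell)-\mu]$, an interval of length $c\ell$, and let $q=(\sigma\ell+\mu)/c$. For large $c$ we have $J/c\subseteq[0,p]$. Use the block coloring
\[ \left[R^{qn},\,B^{\ell n},\,R^{(p-\ell-q)n},\,B^{(1-p)n}\right], \]
with the lengths rounded to integers. Up to measure $\mathcal{O}(N/n)$, every $R_u$ is $[0,p]\setminus(J/c)$, and for this set $E=J\cup(cp,\sigma]$.

By \eqref{sizes}, the intervals $\frac acJ$ and $\frac bcJ$ lie to the left of $J$. So, in the notation of Lemma \ref{triple}, $W=V_{x_0,y_0}$ on $J$. Moreover $J=\{V_{x_0,y_0}\leq-\mu\}$. On $(cp,\sigma]$ we have $W(s)=\sigma-s$. Lemma \ref{reflect} and \eqref{trap} give
\[ A=x_0y_0-\mu c\ell-(x'-\mu)(y'-\mu)+\tfrac12\delta^2=F_{min}. \]
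By Lemma \ref{discrete}, this coloring has $F_{min}n^2/N+\mathcal{O}(n)$ monochromatic solutions.
\vspace{0.2cm}

\noindent For the lower bound, suppose that infinitely many $c$ admit a system with $\Lambda<F_{min}=\mathcal{O}(c^{-3})$. Take $\eta$ from Proposition \ref{lower}. By Proposition \ref{sparse} and Lemma \ref{clean}, infinitely many $c$ admit an $\eta$-clean system with $\Lambda<F_{min}$, which contradicts Proposition \ref{lower}. So there is a $c_0$ such that $\Lambda\geq F_{min}$ for every system once $c\geq c_0$. By Lemma \ref{discrete}, every coloring then has at least $F_{min}n^2/N+\mathcal{O}(n)$ monochromatic solutions.
\end{proof}

\noindent Taking $a=b=1$, we have $P=4c$ and $Q=c^2+8c+4$.

\begin{corollary}\label{cor}
For every sufficiently large $c$, the least number of monochromatic solutions to $x+y=cz$ in a 2-coloring of $[1,n]$ is
\[ \frac{16\,n^2}{c(c^3+8c^2+4c+8)}+\mathcal{O}(n). \]
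\end{corollary}

\noindent\textit{Remark.} Some lower bound on $c$ is needed. For $c=3$ the constant above is $\frac{16}{357}$, while a coloring by residue classes in \cite{dvww} gives $\frac1{36}$.

\section{Conjectures}

Our proof does not reach small values of $c$. We end with two statements about them that we have not proved.

\begin{enumerate}
\item Equation: $x+y=cz$\\
Corollary \ref{cor} holds for every $c\geq6$. For $c=6$ its main term is $n^2/201$, which is about $3.1$, $12.4$, $28.0$ and $49.8$ for $n=25,50,75,100$. The exact minima computed in \cite{dvww} are $3$, $11$, $27$ and $49$.

\item Equation: $ax+by=cz$\\
The threshold $c_0$ in Theorem \ref{main} is bounded by a polynomial in $a+b$.
\end{enumerate}

\end{document}
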